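\documentclass{PoS}
\usepackage{amsmath,amssymb}

\title{The absolute neutrino mass from heavy neutrino decays in the minimal B-L model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\ShortTitle{Absolute neutrino mass in the minimal B-L model}


\abstract{We establish what the decays of the three heavy neutrinos of the minimal $B-L$ model reveal about the absolute scale of the light neutrino masses, for arbitrary Yukawa couplings. The heavy neutrino masses, lifetimes and flavour fractions confine the product of the light masses to a window, whose two ends we give exactly. Adding complete oscillation data reduces the possible values of the lightest mass to a finite set. When this mass is sufficiently small, an upper limit on it selects a single solution, which fixes all the see-saw parameters. Lastly, we prove that some input of this kind is unavoidable: for almost every choice of couplings, a second choice gives the same heavy neutrino decays and the same oscillation probabilities, CP violation included, but a different lightest mass.}

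\begin{document}

\section{Introduction}
A gauged $B-L$ symmetry offers a collider route to the absolute neutrino mass, for two reasons. First, the $Z'$ produces pairs of heavy neutrinos at a rate which is not suppressed by their mixing with the light ones. Second, their lifetimes are set by the couplings that enter the see-saw mechanism. Basso {\it et al.}~\cite{source,bbms} therefore proposed to extract a light neutrino mass from a heavy neutrino mass and decay length, through the one-generation see-saw relation.

With three mixed generations this relation no longer holds. A lifetime gives an upper limit on the lightest mass \cite{FHY,JOR,DDO}, and further information lies in the flavour composition of the decays \cite{FHL}. Drewes {\it et al.}~\cite{DGKW} found, by an expansion at large mixing and numerical fits, that the nine flavour mixings and oscillation data can suffice to fix all the see-saw parameters. At one benchmark point, Granelli, Klari\'c and Petcov \cite{GKP} found four solutions with the same mixings, distinguished by the lightest mass and by the Dirac phase $\delta$. Qamar \cite{Qamar} derived necessary inequalities between the mixings and the light masses.

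In this work, we treat the inversion analytically and for general couplings. We obtain the exact range of the product of the light masses allowed by decay data (result A). We then add oscillation data and prove unique reconstruction near a massless lightest neutrino, given an upper limit on its mass (result B). Finally, we show that a discrete ambiguity in the lightest mass is present at almost every point of parameter space, even when $\delta$ is known exactly (result C).

\section{The model}
We use the model of \cite{source,bbms}, in the basis where the charged lepton masses and the heavy masses $M_i$ are diagonal and positive. We assume that the three heavy neutrinos $\nu_{hi}$ are resolved, with mass splittings much larger than their widths, and work at leading order in the mixing $\Theta=m_DM^{-1}$. The light mass matrix is
\begin{equation}\label{seesaw}
m_\nu=-m_DM^{-1}m_D^T=AA^T,\qquad A=i\,m_DM^{-1/2}.
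\end{equation}
Here $A$ is an arbitrary complex $3\times3$ matrix, with rows $\alpha=e,\mu,\tau$ and columns $a_1,a_2,a_3$. Its row phases and column signs are unphysical. We number the light masses so that $m_1\le m_2\le m_3$, whatever the ordering.

The moduli $r_{\alpha i}=|A_{\alpha i}|$ are measurable. For $M_i>M_W$, summing over charges and with $v=246$ GeV,
\begin{equation}
\frac{{\rm BR}(\nu_{hi}\to l_\alpha W)}{\tau_i}
=\frac{M_i^2\,r_{\alpha i}^2}{8\pi v^2}\left(1-\frac{M_W^2}{M_i^2}\right)^2\left(1+\frac{2M_W^2}{M_i^2}\right),
\end{equation}
where $\tau_i$ is the lifetime. We write $r_{\alpha i}^2=\widetilde m_iB_{\alpha i}$, with flavour fractions obeying $\sum_\alpha B_{\alpha i}=1$. The one-generation inversion identifies $\widetilde m_i$ with a light mass, whereas in general one has $m_1\le\min_i\widetilde m_i$ \cite{FHY}.

The decays carry no information on $A$ other than $r$. Production through the $Z'$ does not involve $m_D$. Each decay amplitude is linear in one $\Theta_{\alpha i}$ or its conjugate, and final states with different lepton flavour numbers do not interfere. The problem is thus to recover $m_1$ from (\ref{seesaw}) without knowing the phases of $A$.\footnote{Corrections that multiply each term $a_ia_i^T$ by a known non-zero factor, as the finite one-loop electroweak ones do \cite{GL}, only rescale the columns of $r$.}

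\section{Absolute mass window from heavy neutrino decays}
We first use decay data alone. Eq.~(\ref{seesaw}) gives $m_1m_2m_3=|\det A|^2$. The six terms of the determinant have known moduli $r_{ei}r_{\mu j}r_{\tau k}$, with $(i,j,k)$ a permutation of $(1,2,3)$. We order these as $t_1\ge\dots\ge t_6$. For $t_6>0$ we also define $c_k=t_6/t_k$ and
\begin{equation}
g(\theta)=\theta+\sum_{k=1}^5\arcsin(c_k\sin\theta).
\end{equation}

\medskip\noindent
{\bf Result A.} {\it For given $r$, the values taken by $\sqrt{m_1m_2m_3}$ fill exactly the interval $[D_-,D_+]$, where
\begin{equation}\label{Dminus}
D_-=\max\,(0,\;t_1-t_2-t_3-t_4-t_5-t_6).
\end{equation}
If $t_6=0$ or $\sum_{k\le5}c_k\le1$, then $D_+=t_1+\dots+t_5-t_6$. Otherwise
\begin{equation}\label{Dplus}
D_+=t_6\cos\theta+\sum_{k=1}^5\sqrt{t_k^2-t_6^2\sin^2\theta}\,,
\end{equation}
where $\theta$ is the unique root of $g(\theta)=\pi$ in $(0,\pi)$.}
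\medskip

The phases of $A$ range over a connected compact set, so only the two ends need to be derived.

The lower end follows from classical matrix theory. The triangle inequality gives $|\det A|\ge D_-$. Permute the columns so that $t_1$ is the diagonal product, and let $C$ have entries $+r_{\alpha i}$ on the diagonal and $-r_{\alpha i}$ off it. Then $\det C=t_1-t_2-\dots-t_6$, so the bound is attained when it is positive. In the remaining case we use the Camion--Hoffman theorem \cite{CH}, in its $3\times3$ form \cite[Sec.~4]{GG}: a singular complex matrix with moduli $r$ exists if and only if no $t_k$ exceeds the sum of the other five.

For the upper end it suffices to maximise ${\rm Re}\det A$, since a row can be rephased. Let $\phi_k$ be the phases of the six products of entries. The only linear relation among the six permutation matrices is that the even and the odd ones have the same sum. Hence the only constraint on the phases is $\sum_{\rm even}\phi_k=\sum_{\rm odd}\phi_k$ mod $2\pi$. Setting $\theta_k=\phi_k$ for even permutations and $\theta_k=\pi-\phi_k$ for odd ones, we have
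\begin{equation}
D_+=\max\Big\{\sum_kt_k\cos\theta_k\;:\;\sum_k\theta_k=\pi\ {\rm mod}\ 2\pi\Big\}.
\end{equation}
If $t_6=0$, the angle $\theta_6$ absorbs the constraint and the result follows.

Let then $t_6>0$ and take $|\theta_k|\le\pi$. As $\sum_l|\theta_l|\ge\pi$, replacing $\theta_k$ by $\pi|\theta_k|/\sum_l|\theta_l|$ lowers no cosine. So there is a global maximum with $\theta_k\ge0$ and $\sum_k\theta_k=\pi$. At this point $t_k\sin\theta_k=\xi$ for all $k$, with a Lagrange multiplier $\xi\ge0$. There are two possibilities.
\begin{itemize}
\item If $\xi=0$, one angle equals $\pi$ and the others vanish. The best choice is $\theta_6=\pi$, which gives $t_1+\dots+t_5-t_6$.
\item If $\xi>0$, all the angles lie in $(0,\pi)$. An obtuse angle has a larger sine than all the others, so only $\theta_6$ can be obtuse. Thus $\theta_k=\arcsin(c_k\sin\theta_6)$ for $k\le5$ and $g(\theta_6)=\pi$, which gives (\ref{Dplus}).
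\end{itemize}
To decide between them, note that $\arcsin(c\sin\theta)$ is concave on $[0,\pi]$ for $0<c\le1$, and strictly so for $c<1$. Also $g(0)=0$, $g(\pi)=\pi$ and $g'(\pi)=1-\sum_{k\le5}c_k$. For $\sum_{k\le5}c_k\le1$ there is therefore no root in $(0,\pi)$, and $\xi=0$. For $\sum_{k\le5}c_k>1$ there is exactly one root. In this case the point $\theta_6=\pi$ is not a maximum: taking $\theta_k=\epsilon c_k$ for $k\le5$ raises the sum by
$\frac12\epsilon^2t_6\big(\sum_{k\le5}c_k\big)\big(\sum_{k\le5}c_k-1\big)+O(\epsilon^4)$.
Hence $\xi>0$, and result A is proved.

The ratios of the $t_k$ depend only on the $B_{\alpha i}$. The flavour fractions alone therefore force all three light neutrinos to be massive precisely when $t_1>t_2+\dots+t_6$. Once the mass splittings are known, $m_1m_2m_3$ is an increasing function of $m_1$, and result A bounds $m_1$ from both sides. These bounds on $m_1$ need not be optimal, because the splittings also constrain the phases.

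The window closes to a point if $t_2=0$, as happens for a triangular $A$. Any $m_\nu$ with non-zero leading principal minors has a triangular factor, so narrow windows are compatible with the observed mixing.

For example, take two columns proportional to $\sqrt{m_a}\,(0,1,1)^T$ and $\sqrt{m_b}\,(1,3,1)^T$, as in \cite{King}. Add a long-lived state with $\widetilde m\ll m_2$ and $(B_e,B_\mu,B_\tau)=(0,0.99,0.01)$. Only two products survive, so $D_\pm^2=m_am_b\widetilde m\,(\sqrt{0.99}\pm0.1)^2$. Since $m_2m_3\simeq6m_am_b$, we find
$$0.13\,\widetilde m\lesssim m_1\lesssim0.20\,\widetilde m .$$
The one-generation inversion overestimates $m_1$ here by a factor of at least five, and the bound $m_1\le\widetilde m$ leaves $m_1=0$ allowed.

\section{Light neutrino mass measure with oscillation data}
We now add the mass splittings, the ordering, the mixing angles and $\delta$. Let $h=m_\nu m_\nu^\dagger$. These data amount to its traceless part $\hat h$, up to rephasing, and $\hat h$ fixes all the oscillation probabilities in vacuum and in matter. We call a \emph{solution} any matrix with the given $r$ and $\hat h$, counted up to row phases and column signs. Two solutions share $m_1$ if and only if they share $h$.

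Generically, the entries of $A$ and the off-diagonal entries of $\hat h$ are non-zero. Fixing a phase convention for $\hat h$ then leaves only the overall phase and the column signs. What remains of the phases of $A$ is a torus $T^8$. Its coordinates are the phases of $A_{\mu i}/A_{ei}$ and $A_{\tau i}/A_{ei}$ for $i=1,2,3$, and of $A_{ei}^2/A_{e1}^2$ for $i=2,3$. The matrix $h$ is a polynomial in $r$ and in the sines and cosines of these phases. On $X=\mathbb R^9\times T^8$ we thus have polynomial maps
\begin{equation}
\hat F=(r,\hat h):X\to\mathbb R^{17},\qquad F=(r,h):X\to\mathbb R^{18},
\end{equation}
and the solutions are the points of a fibre of $\hat F$. Below, ``almost every'' means outside a set of zero Lebesgue measure. Such statements hold, in particular, within the experimentally allowed ranges of the oscillation parameters.

\medskip\noindent
{\bf Result B.} {\it For almost every $A_0$ in the set $m_1=0$, there are a mass $m_*>0$ and a neighbourhood of $A_0$ with the following property. The data $(r,\hat h)$ of any $A$ in this neighbourhood have exactly one solution with $m_1<m_*$. This solution is $A$ itself, and it depends analytically on the data.}
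\medskip

Up to row phases, a generic matrix with $m_1=0$ has columns of the Casas--Ibarra form \cite{CI}
\begin{equation}\label{CIform}
a_i=\sqrt{m_2}\,p_i\,u_2+\sqrt{m_3}\,q_i\,u_3,\qquad p\cdot p=q\cdot q=1,\quad p\cdot q=0 .
\end{equation}
Here $0<m_2<m_3$, the dot product is bilinear, and $(u_1,u_2,u_3)$ is an orthonormal basis in which $u_1$ has positive entries. These parameters form a connected real-analytic manifold $\mathcal M$, since $(u_2,u_3)$ ranges over a copy of $U(2)$ and $(p,q)$ over a copy of $SO(3,\mathbb C)$. An analytic function on $\mathcal M$ that is non-zero at one point is non-zero almost everywhere.

For our test points we set $\omega=e^{2\pi i/3}$, $f=(1,\omega,\omega^2)$, $\lambda=i/2$ and
\begin{equation}\label{test}
u_1=q=\frac{(1,1,1)}{\sqrt3},\qquad u_2=\frac{\bar f}{\sqrt3},\qquad u_3=\frac{f}{\sqrt3},\qquad p=\frac{f+\lambda\bar f}{\sqrt{6\lambda}} .
\end{equation}
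Note that $f\cdot f=0$ and $f\cdot\bar f=3$. The $p_i$ are non-zero, sum to zero and are not collinear in the complex plane, because the real-linear map $\zeta\mapsto\zeta+\lambda\bar\zeta$ is invertible. The derivation has three steps.

\medskip\noindent
\emph{Step 1: at almost every point of $\mathcal M$ there is no other solution with $m_1=0$.}
Such a solution $A'$ has the same $h$ and has rank two, so its columns are orthogonal to $u_1$. The relation $\sum_\alpha(u_1)_\alpha A'_{\alpha i}=0$ describes a triangle with known sides, which is fixed up to rotation and reflection. Hence $a_i'=z_i\bar a_i$ for $i$ in some subset $S\subseteq\{1,2,3\}$, and $a_i'=z_ia_i$ otherwise, with $|z_i|=1$.

Let $(p_i',q_i')$ be the coordinates of $a_i'/z_i$, defined as in (\ref{CIform}). For each $S$ they are analytic on $\mathcal M$. In the basis $u_2,u_3$ the new mass matrix $m'$ is symmetric and obeys $m'm'^\dagger={\rm diag}(m_2^2,m_3^2)$. It therefore commutes with this matrix and is diagonal, which means
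\begin{equation}\label{three}
\sum_iz_i^2p_i'q_i'=0,\qquad\sum_iz_i^2p_i'^2=\eta_2,\qquad\sum_iz_i^2q_i'^2=\eta_3,\qquad|\eta_2|=|\eta_3|=1 .
\end{equation}

Suppose first that $S$ is empty. The first equation is again a triangle, so either all the $z_i^2$ are equal or $z_i^2\propto\bar p_i\bar q_i/(p_iq_i)$. In the former case $A'$ is equivalent to $A$. The latter requires $\big|\sum_i|p_i|^2\bar q_i/q_i\big|=1$. At (\ref{test}) this sum equals $\sum_i|p_i|^2>|p\cdot p|=1$, so this possibility is excluded almost everywhere.

Now let $S$ be non-empty. Define $d_{jl}=p_j'q_l'-q_j'p_l'$ and $\sigma_i=\bar p_i'q_i'$. For $(i,j,k)$ cyclic, only the term $l=i$ survives in $\sum_lz_l^2d_{jl}d_{kl}$, and (\ref{three}) gives
$$z_i^2d_{ji}d_{ki}=\eta_3\,p_j'p_k'+\eta_2\,q_j'q_k' .$$
Taking the squared modulus,
\begin{equation}
K_i\equiv|d_{ji}d_{ki}|^2-|p_j'p_k'|^2-|q_j'q_k'|^2=2\,{\rm Re}(\eta_2\bar\eta_3\,\sigma_j\sigma_k).
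\end{equation}
Any three complex numbers obey $\sum_{\rm cyc}v_i\,{\rm Im}(\bar v_jv_k)=0$. With $v_i=\sigma_j\sigma_k$ this eliminates the $\eta$'s and leaves the necessary condition
\begin{equation}
\Delta_S\equiv\sum_{\rm cyc}K_i\,|\sigma_i|^2\,{\rm Im}(\bar\sigma_j\sigma_k)=0 .
\end{equation}

We evaluate $\Delta_S$ at (\ref{test}) as $\kappa=m_2/m_3\to0$. For $i\in S$ we have $p_i'=\kappa^{-1/2}\bar q_i$ and $q_i'=\kappa^{1/2}\bar p_i$. Thus $\sigma_i=\bar p_i/\sqrt3$ for every $i$, and the three factors ${\rm Im}(\bar\sigma_j\sigma_k)$ are equal and non-zero. Moreover, $|d_{ji}|^2=1/(9\kappa)+O(1)$ if exactly one of $i,j$ is in $S$, and $|d_{ji}|^2=O(1)$ otherwise. It follows that
\begin{equation}
\lim_{\kappa\to0}\kappa^2(K_1,K_2,K_3)=
\begin{cases}
(1/81,\,0,\,0), & S=\{1\},\\
(0,\,0,\,-8/81), & S=\{1,2\},\\
(-1/9,\,-1/9,\,-1/9), & S=\{1,2,3\},
\end{cases}
\end{equation}
and the other subsets follow by permutation. In each case $\Delta_S\ne0$ for small $\kappa$. Hence $\Delta_S\ne0$ almost everywhere on $\mathcal M$, which completes the first step.

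\medskip\noindent
\emph{Step 2: the Jacobian of $\hat F$ is non-zero at almost every point of $\mathcal M$.}
One point is enough. Label the flavours by $\alpha=0,1,2$ and write
$$\sqrt3\,A_{\alpha i}=w_i+x_i\,\omega^{-\alpha}+y_i\,\omega^{\alpha}.$$
We take $w=0$, $x=s(f+\lambda\bar f)$ and $y=(1,1,1)$, with $s>0$ small. This is (\ref{test}) with $m_2=3s^2$, $m_3=3$ and $u_2$ rephased. No entry of $A$ vanishes. We must show that a variation with $\delta r=0$ and $\delta\hat h=0$ is an overall change of phase.

The three moduli of column $i$ are equivalent to the quantities $|w_i|^2+|x_i|^2+|y_i|^2$ and $w_i\bar x_i+\bar w_iy_i+x_i\bar y_i$. Writing $\delta y_i=\rho_i+i\vartheta_i$, these are stationary when
\begin{equation}\label{var}
\delta x_i=(i\vartheta_i-\rho_i)x_i-\delta\bar w_i-\bar x_i\,\delta w_i,\qquad
(1-|x_i|^2)\rho_i={\rm Re}\big[(x_i+\bar x_i^2)\,\delta w_i\big].
\end{equation}

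In the basis $(1,1,1)/\sqrt3$, $\bar f/\sqrt3$, $f/\sqrt3$, the mass matrix is ${\rm diag}(0,6\lambda s^2,3)$. The $(1,1)$ entry of $\delta h$ vanishes automatically, so $\delta\hat h=0$ implies $\delta h=0$. Since the three masses are distinct, the other entries give
\begin{equation}\label{dh}
x\cdot\delta w=y\cdot\delta w=0,\qquad y\cdot\delta x+x\cdot\delta y=0,\qquad\sum_i\rho_i=0,\qquad{\rm Re}(\bar\lambda\,x\cdot\delta x)=0 .
\end{equation}
The first condition yields $\delta w=\varepsilon(f-\lambda\bar f)$ for some complex $\varepsilon$. Therefore
\begin{equation}\label{sums}
\sum_i\bar x_i\,\delta w_i=3s(1-|\lambda|^2)\,\varepsilon,\qquad\sum_i\bar x_i^2\,\delta w_i=3s^2(\bar\lambda^2-\lambda)\,\varepsilon,
\end{equation}
and $\rho_i=O(s|\varepsilon|)$. By (\ref{var}), the second condition becomes
$$2i\sum_i\vartheta_i(f_i+\lambda\bar f_i)=3(1-|\lambda|^2)\,\varepsilon .$$
As $|\lambda|\ne1$, this fixes the $\vartheta_i$ up to a common constant, which is the overall phase. Removing that constant, we have $\vartheta_i=O(|\varepsilon|)$, uniformly in $s$.

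We insert (\ref{var}) and (\ref{sums}) in the last two conditions of (\ref{dh}) and divide them by $s^2$ and $s$, respectively. We obtain
\begin{equation}
{\rm Re}\big[(\bar\lambda^2-\lambda)\varepsilon\big]=O(s|\varepsilon|),\qquad{\rm Re}(\lambda\varepsilon)=O(s|\varepsilon|).
\end{equation}
For $\lambda=i/2$ the left-hand sides are $\frac12{\rm Im}\,\varepsilon-\frac14{\rm Re}\,\varepsilon$ and $-\frac12{\rm Im}\,\varepsilon$. Thus $\varepsilon=O(s|\varepsilon|)$, which forces $\varepsilon=0$ for small $s$. The whole variation then vanishes.

\medskip\noindent
\emph{Step 3: extension to $m_1>0$.}
Let $A_0$ satisfy the conclusions of both steps. By the inverse function theorem, $\hat F$ has an analytic inverse on the image of an open neighbourhood $\Omega$ of $A_0$. Suppose there were solutions outside $\Omega$ whose data tend to those of $A_0$ and whose $m_1$ tends to zero. Since $T^8$ is compact, they would accumulate at a second solution for the data of $A_0$ with $m_1=0$, contrary to step 1. Hence there is an $m_*>0$ such that, for data close to those of $A_0$, every solution with $m_1<m_*$ lies in $\Omega$ and is unique. We finally shrink the neighbourhood so that $m_1<m_*$ throughout it. This proves result B.

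\section{Discrete ambiguity of the absolute mass}
We now remove the upper limit on $m_1$ and consider the whole parameter space.

\medskip\noindent
{\bf Result C.} {\it For almost every $A$, the data $(r,\hat h)$ have a finite and even number of solutions, all with $m_1>0$. An odd number of them have the true value of $m_1$. In particular, at least one solution has a different lightest neutrino mass.}
\medskip

We start with the total number. By step 2 the Jacobian of $\hat F$ is not identically zero, so $\hat F$ is a local diffeomorphism outside a set of measure zero. Preimages of null sets under $\hat F$ are therefore null. The critical values of $\hat F$ form a null set by Sard's theorem, and so does the image of the null set $\det A=0$. For almost every $A$, then, the data are a regular value and no solution has $m_1=0$.

At fixed $r$, the solutions are the preimages of a regular value $\hat h$ under a smooth map $T^8\to\mathbb R^8$. They are isolated, hence finite in number. For a smooth map from a closed manifold to a connected manifold of the same dimension, all regular values have the same number of preimages mod 2 \cite[\S4]{Milnor}. Our map has a bounded image, so some regular value has no preimage. The number of solutions is therefore even.

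It remains to count those with the true $m_1$, i.e., the real points of the fibre of $F$. We allow $r$ and the eight pairs $(\cos,\sin)$ to be complex, keeping $\cos^2+\sin^2=1$. This gives an irreducible variety $X_{\mathbb C}\cong\mathbb C^9\times(\mathbb C^*)^8$ whose real points are $X$. Let $V$ be the Zariski closure of $F(X_{\mathbb C})$. By step 2, $V$ has the same dimension as $X_{\mathbb C}$, namely 17. A dominant map between irreducible complex varieties of equal dimension has a constant finite number $n$ of preimages outside a proper closed subvariety $W\subset V$ \cite[Prop.~7.16]{Harris}.

The set $F^{-1}(W)$ is a proper subvariety of $X_{\mathbb C}$. It meets $X$ in a null set, because a Laurent polynomial that vanishes on a subset of $X$ of positive measure vanishes identically. Since $F$ has real coefficients, the non-real points of a fibre over real data come in conjugate pairs. Hence, for almost every $A$, the number of solutions with the true $m_1$ equals $n$ mod 2.

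On the other hand, result B provides a non-empty open subset of $X$ on which this number is exactly one. Therefore $n$ is odd. An even total with an odd number at the true mass leaves an odd number of solutions at other masses, which proves result C.

As a result, heavy neutrino decays and oscillation data almost always exclude a massless neutrino and leave finitely many values of $m_1$, all compatible with result A. They almost never leave a single value. The ambiguity can be large: in the neighbourhoods of result B the true mass can be arbitrarily small, while the second solution has $m_1\ge m_*$. Furthermore, every solution obeys $m_1\le\min_i\widetilde m_i$. If a displaced vertex places $\widetilde m_i$ below the reach of $\beta$ decay and cosmology, these probes cannot separate the solutions either.

Results B and C refer to exact data at leading order in the mixing. We have not estimated the threshold $m_*$ or the luminosity needed to resolve the solutions. It also remains open whether the odd number in result C equals one away from the neighbourhoods of result B.

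\end{document}
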